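\documentclass[11pt]{amsart}
\usepackage{enumitem}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{Tr}

\title{A short proof of almost sure convergence in quantum spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buzinski and Meckes proved that the empirical spectral measure of a
nearest-neighbor quantum spin glass on $n$ sites converges almost surely to the
Gaussian distribution, at rate $n^{-1/6}$. We give a short proof by Stein's
method. The proof treats one Hamiltonian at a time, and needs no Fourier
analysis, truncation, entropy bounds or information about the ensemble average.
It also improves the bound on the expected distance to the optimal order
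$n^{-1/2}$, and gives the same rate for the spherical model.
\end{abstract}

\maketitle

\section{Introduction and statements of results}

In \cite{BM}, Buzinski and Meckes proved that the eigenvalues of a long quantum
spin chain with random couplings are almost surely close to normally
distributed. The model, studied earlier by Keating, Linden and Wells
\cite{KLW}, is built from the Pauli matrices
\[
\sigma^{(1)}:=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad
\sigma^{(2)}:=\begin{bmatrix}0&-i\\i&0\end{bmatrix},\qquad
\sigma^{(3)}:=\begin{bmatrix}1&0\\0&-1\end{bmatrix}.
\]
For $n\ge3$ and $1\le j\le n$, put
$\sigma^{(a)}_j:=I_2^{\otimes(j-1)}\otimes\sigma^{(a)}\otimes I_2^{\otimes(n-j)}$,
and read site labels modulo $n$. Each vector $x=(x_{a,b,j})\in\R^{9n}$
determines a $2^n\times2^n$ Hermitian matrix
\[
H(x):=\sum_{j=1}^n\sum_{a,b=1}^3x_{a,b,j}\,\sigma^{(a)}_j\sigma^{(b)}_{j+1},
\]
whose spectral measure $\mu_x$ gives mass $2^{-n}$ to each eigenvalue, counted
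with multiplicity. The spin glass Hamiltonian is $H_n:=H(X)$, where
$X:=Z/\sqrt{9n}$ and $Z$ is a standard Gaussian vector in $\R^{9n}$. We write
$\mu_n:=\mu_X$, and $\gamma$ for the standard Gaussian distribution on $\R$.

It was shown in \cite{KLW} that the average $\E\mu_n$ tends to $\gamma$. The
main theorem of \cite{BM} concerns $\mu_n$ itself. We prove it in the following
stronger form, in which $W_1$ is the $L_1$-Kantorovich distance.

\begin{thm}\label{T:main}
For some universal constants $C,C',c>0$, the following hold:
\begin{enumerate}[label=(\alph*)]
\item\label{P:mean} $\displaystyle \E W_1(\mu_n,\gamma)\le\frac{C}{\sqrt n}$;
\item\label{P:tail} $\displaystyle
\P\left[W_1(\mu_n,\gamma)\ge\frac{C}{\sqrt n}+t\right]\le e^{-cnt^2}$
for every $t\ge0$;
\item\label{P:as} almost surely,
$\displaystyle W_1(\mu_n,\gamma)\le C'\sqrt{\frac{\log n}{n}}$
for all but finitely many $n$.
\end{enumerate}
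\end{thm}

Theorem 1 of \cite{BM} makes these three assertions for the bounded-Lipschitz
distance $d_{BL}\le W_1$, with the rate $n^{-1/6}$ in each, and so it follows at
once. (Since $d_{BL}\le2$, nothing is lost by assuming $n\ge3$.) We deduce
Theorem \ref{T:main} from an inequality that involves no randomness.

\begin{thm}\label{T:fixed}
There is a universal constant $K$ such that, for every unit vector
$x\in\R^{9n}$,
\[
W_1(\mu_x,\gamma)\le K\Big(\sum_{a,b,j}x_{a,b,j}^4\Big)^{1/2}.
\]
\end{thm}

The proof in \cite{BM}, which is also outlined in the survey \cite{MM}, passes
through $\E\mu_n$. It compares $\E\mu_n$ with $\gamma$ by Fej\'er smoothing and a
characteristic function estimate from \cite{KLW}. It then compares $\mu_n$ with
$\E\mu_n$ by truncation, piecewise linear approximation and Dudley's entropy
bound.

The closest precedents for Theorem \ref{T:fixed} concern deterministic
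coefficients of size $O(n^{-1/2})$. For these, Keating, Linden and Wells
\cite{KLW2} proved weak convergence by cutting the chain into blocks, following
Hartmann, Mahler and Hess \cite{HMH}. The suggestion that such a result could
lead to almost sure convergence is made in \cite{BM}. More recently, Cramer,
Brand\~ao, Gu\c{t}\u{a}, Alhambra and Scandi \cite[Theorem 1]{CBGAS} gave a
Berry--Esseen bound of order $n^{-1/2}$ for Hamiltonians with bounded local
terms in product states, by combining a cluster expansion with Esseen's
smoothing inequality. None of these results is used here.

Our starting point is that $H(x)$ is an eigenvector of a Laplacian whose partial
derivatives are the commutators with the matrices $\sigma_j^{(a)}$. Up to a
constant factor, this Laplacian generates the familiar depolarizing semigroup;
see \cite{MO}. The use of Stein's method \cite{Ste} to show that an
eigenfunction is nearly Gaussian when its squared gradient is nearly constant
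comes from E.~Meckes \cite{Mec} on manifolds and from Nourdin and Peccati
\cite{NP} on Wiener space. Discrete versions, in which the chain rule holds only
approximately, appear in \cite{Cha,NPR}. We carry that scheme over to matrices.
What makes this easy is that the error in the chain rule is bounded by a double
commutator, and in a spin chain this involves only a few neighboring sites.

Section \ref{S:fixed} proves Theorem \ref{T:fixed}, and Section \ref{S:conc}
deduces Theorem \ref{T:main}. These sections quote two textbook facts,
Propositions \ref{T:Stein} and \ref{T:conc}, and are otherwise self-contained.
The remaining sections are supplements: Section \ref{S:sphere} treats the
spherical model, and Section \ref{S:remarks} discusses other coupling
distributions and shows that the rate in part \ref{P:mean} is optimal.

\subsection*{Notation and Conventions}
The Lipschitz constant of $g$ is written $|g|_L$, and
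\[
W_1(\mu,\nu):=\sup_{|g|_L\le1}\left|\int g\,d\mu-\int g\,d\nu\right|.
\]
Restricting the supremum to $\|g\|_\infty+|g|_L\le1$ defines $d_{BL}$. The
Euclidean and $\ell_4$ norms of a vector are $|x|$ and $|x|_4$, so that
$|x|_4\le|x|$.

For $2^n\times2^n$ matrices we write
\[
[A,B]:=AB-BA,\qquad \tau(A):=2^{-n}\tr A,\qquad
\langle A,B\rangle:=\tau(AB^*),\qquad \|A\|:=\langle A,A\rangle^{1/2}.
\]
The norm $\|A\|$ is at most the operator norm $\|A\|_{op}$. A matrix is
\emph{supported} on a set of sites if it acts as the identity on all the other
tensor factors. Matrices with disjoint supports commute and satisfy
$\tau(AB)=\tau(A)\tau(B)$. The three Pauli matrices are traceless, square to the
identity, and anticommute with each other. It follows that the $9n$ matrices
$\sigma_j^{(a)}\sigma_{j+1}^{(b)}$ are orthonormal, and so $\|H(x)\|=|x|$.

The positive constants $C$ and $c$ may vary from line to line.

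\section{Gaussian approximation for a fixed Hamiltonian}\label{S:fixed}

We use the standard bounds on the solution of Stein's differential equation.

\begin{prop}[{See \cite[Lemma 2.4]{CGS}}]\label{T:Stein}
If $g:\R\to\R$ has $|g|_L\le1$, then there is a differentiable $f:\R\to\R$ with
$\|f'\|_\infty\le1$ and $|f'|_L\le2$ such that
\[
g(t)-\int g\,d\gamma=f'(t)-tf(t)\qquad\text{for all }t\in\R.
\]
\end{prop}

The next lemma is the approximate chain rule.

\begin{lemma}\label{T:chain}
If $H$ is Hermitian and $|f'|_L\le2$, then for every matrix $U$,
\[
\big\|[f(H),U]-f'(H)[H,U]\big\|\le\big\|[H,[H,U]]\big\|.
\]
\end{lemma}

\begin{proof}
In an orthonormal eigenbasis of $H$, with eigenvalues $\lambda_k$, the $(k,l)$
entries of the two matrices are
\[
\big(f(\lambda_k)-f(\lambda_l)-f'(\lambda_k)(\lambda_k-\lambda_l)\big)U_{kl}
\qquad\text{and}\qquad(\lambda_k-\lambda_l)^2U_{kl}.
\]
By Taylor's theorem, the first is no larger in modulus than the second.
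\end{proof}

\begin{proof}[Proof of Theorem \ref{T:fixed}]
Let $H:=H(x)$, and let $U$ range over the $3n$ matrices $\sigma_j^{(a)}$. Define
\[
D_U:=\tfrac14[H,U],\qquad \Gamma:=\sum_UD_UD_U^*.
\]

\emph{Step 1: integration by parts.}
Each $P=\sigma_j^{(a)}\sigma_{j+1}^{(b)}$ anticommutes with four of the $U$, two
at each of its sites, and for these $[[P,U],U]=4P$. It commutes with all the
others. Hence $\sum_U[[H,U],U]=16H$. By cyclicity of the trace, the map
$B\mapsto[B,U]$ is self-adjoint for $\langle\cdot,\cdot\rangle$. Therefore, for
every matrix $B$,
\begin{equation}\label{E:parts}
\tau(BH)=\sum_U\big\langle\tfrac14[B,U],D_U\big\rangle.
\end{equation}
The choice $B=H$ shows that $\tau(\Gamma)=\sum_U\|D_U\|^2=\|H\|^2=1$.

Now let $g$ and $f$ be as in Proposition \ref{T:Stein}. By Lemma \ref{T:chain},
we have $\frac14[f(H),U]=f'(H)D_U+E_U$ with $\|E_U\|\le\|[H,D_U]\|$. Taking
$B=f(H)$ in \eqref{E:parts} gives
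\[
\int g\,d\mu_x-\int g\,d\gamma=\tau\big(f'(H)-f(H)H\big)
=\tau\big(f'(H)(I-\Gamma)\big)-\sum_U\langle E_U,D_U\rangle.
\]
Since $\|f'(H)\|\le1$ and $\sum_U\|D_U\|^2=1$, the Cauchy--Schwarz inequality
yields
\begin{equation}\label{E:two-terms}
W_1(\mu_x,\gamma)\le\|\Gamma-I\|+\Big(\sum_U\big\|[H,D_U]\big\|^2\Big)^{1/2}.
\end{equation}

\emph{Step 2: locality.}
Let $s_j$ be the sum of $|x_{a,b,i}|$ over all $a,b$ and all bonds $\{i,i+1\}$
that meet $T_j:=\{j-1,j,j+1\}$. Each $s_j$ has at most $36$ terms, and each
coefficient occurs in at most four of the $s_j$. By H\"older's inequality,
\[
S:=\sum_js_j^4\le4\cdot36^3\,|x|_4^4.
\]

Let $U$ be one of the three matrices at site $j$. Only the two bonds containing
$j$ contribute to $[H,U]$, so $D_U$ is supported on $T_j$ and
$\|D_U\|_{op}\le s_j/2$. In turn, only the bonds meeting $T_j$ contribute to
$[H,D_U]$, so $\|[H,D_U]\|_{op}\le2s_j\|D_U\|_{op}\le s_j^2$. The second term in
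\eqref{E:two-terms} is thus at most $\sqrt{3S}$.

For the first term, let $\Gamma_j$ be the sum of $D_UD_U^*$ over the three $U$
at site $j$, and put $V_j:=\Gamma_j-\tau(\Gamma_j)I$. Then
$\Gamma-I=\sum_jV_j$, and $\|V_j\|\le\|\Gamma_j\|\le s_j^2$. As $V_j$ is
traceless and supported on $T_j$, we have $\langle V_i,V_j\rangle=0$ unless $T_i$
meets $T_j$. For each $j$, this happens for at most five values of $i$. Hence
\[
\|\Gamma-I\|^2\le\sum_{T_i\cap T_j\ne\emptyset}s_i^2s_j^2
\le\sum_{T_i\cap T_j\ne\emptyset}\frac{s_i^4+s_j^4}{2}\le5S.
\]
Altogether, $W_1(\mu_x,\gamma)\le(\sqrt3+\sqrt5)\sqrt S\le1728\,|x|_4^2$.
\end{proof}

\section{Concentration and average distance to Gaussian}\label{S:conc}

After Theorem \ref{T:fixed}, all that is left is to estimate an explicit
function of the coefficients. Its tails are controlled by Gaussian
concentration.

\begin{prop}[See \cite{Led}]\label{T:conc}
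If $Z$ is a standard Gaussian vector in $\R^N$ and $F:\R^N\to\R$ is
$L$-Lipschitz, then $\P[F(Z)\ge\E F(Z)+t]\le e^{-t^2/(2L^2)}$ for all $t\ge0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T:main}]
For $x\ne0$, the measure $\mu_x$ is the dilation of $\mu_{x/|x|}$ by the factor
$|x|$. This dilation multiplies $W_1$-distances by $|x|$, and it moves $\gamma$
a distance at most $\big||x|-1\big|$. Theorem \ref{T:fixed} therefore gives
\begin{equation}\label{E:majorant}
W_1(\mu_x,\gamma)\le F(x):=K\,G(x)+\big||x|-1\big|,
\qquad\text{where }G(x):=\frac{|x|_4^2}{|x|}.
\end{equation}
Since $G(x)\le|x|$, setting $G(0):=0$ makes $G$ continuous.

We have $G(x)\le|x|_4^2+\big||x|-1\big|$. This is clear if $|x|\ge1$, and
otherwise $G(x)-|x|_4^2=(1-|x|)G(x)\le1-|x|$. With $N:=9n$, we also have
$\E|X|_4^4=3/N$ and $\E(|X|^2-1)^2=2/N$, so that
\[
\E|X|_4^2\le\sqrt{3/N},\qquad
\E\big||X|-1\big|\le\E\big||X|^2-1\big|\le\sqrt{2/N}.
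\]
Hence $\E F(X)\le C/\sqrt n$, which proves part \ref{P:mean}.

Both $|x|$ and $|x|_4$ are $1$-Lipschitz functions of $x$, so away from the
origin
\[
|\nabla G(x)|\le\frac{2|x|_4}{|x|}+\frac{|x|_4^2}{|x|^2}\le3.
\]
Thus $F(X)$ is a $\frac{3K+1}{3\sqrt n}$-Lipschitz function of $Z$, and
Proposition \ref{T:conc} gives
\begin{equation}\label{E:F-tail}
\P\left[F(X)\ge\frac{C}{\sqrt n}+t\right]\le e^{-cnt^2}.
\end{equation}
This proves part \ref{P:tail}. For $t=\sqrt{2\log n/(cn)}$ the right side is
$n^{-2}$, so the Borel--Cantelli lemma gives part \ref{P:as}, whatever the joint
distribution of the matrices $H_n$ for different $n$.
\end{proof}

\section{The spherical model}\label{S:sphere}

For coefficients drawn uniformly from the unit sphere, \cite{BM} proves almost
sure convergence to $\gamma$ without a rate. The estimates above supply one.

\begin{thm}\label{T:sphere}
Theorem \ref{T:main} remains true with $\mu_n$ replaced by $\mu_\theta$, where
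$\theta$ is uniformly distributed on the unit sphere of $\R^{9n}$.
\end{thm}

\begin{proof}
For parts \ref{P:mean} and \ref{P:tail} we may take $\theta=X/|X|$. The measure
$\mu_\theta$ has second moment $1$, and $\mu_X$ is its dilation by $|X|$. Hence
$W_1(\mu_\theta,\mu_X)\le\big||X|-1\big|$, and \eqref{E:majorant} gives
$W_1(\mu_\theta,\gamma)\le2F(X)$. Now apply the bound on $\E F(X)$ and
\eqref{E:F-tail}. Part \ref{P:as} follows from part \ref{P:tail} as before.
\end{proof}

\section{Concluding remarks}\label{S:remarks}

\begin{enumerate}[label=\arabic*.,leftmargin=.25in]
\item At the cost of a logarithm, Proposition \ref{T:conc} can be avoided, and
the couplings need not be Gaussian. Suppose that the coordinates of $Z$ are
independent, with $\E Z_{a,b,j}^2=1$ and
$\P[|Z_{a,b,j}|\ge t]\le2e^{-\kappa t^2}$ for some $\kappa>0$ and all $t\ge0$.
Since $G(x)\le\max|x_{a,b,j}|$, a union bound gives
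\[
\P\left[G(X)\ge\sqrt{\frac{\log N}{\kappa N}}+t\right]\le2e^{-\kappa Nt^2}.
\]
Bernstein's inequality gives $\P\big[\big||X|-1\big|\ge t\big]\le2e^{-cnt^2}$;
see \cite[Theorem 3.1.1]{Ver}. By \eqref{E:majorant}, Theorem \ref{T:main} then
holds with the rate $\sqrt{\log n/n}$ in all three parts, with $4e^{-cnt^2}$ on
the right side of \ref{P:tail}, and with constants depending on $\kappa$. This
version still contains Theorem 1 of \cite{BM}.

\medskip

\item The order $n^{-1/2}$ in part \ref{P:mean} of Theorem \ref{T:main} cannot
be improved, even for $d_{BL}$. Let $g(t):=\frac12e^{-t^2/2}$ and
$Y=Y(Z):=\int g\,d\mu_n-\int g\,d\gamma$, so that $|Y|\le d_{BL}(\mu_n,\gamma)$.
Differentiate $\E Y(sZ)$ at $s=1$ in two ways, first through the density of
$sZ$ and then through the dilation of $\mu_n$. This gives
\[
\E\big[Y\,(|Z|^2-N)\big]=\E\int tg'(t)\,d\mu_n(t).
\]
The function $tg'(t)$ is Lipschitz, so by part \ref{P:mean} the right side tends
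to $\int tg'(t)\,d\gamma(t)<0$. Since $\E(|Z|^2-N)^2=2N$, the Cauchy--Schwarz
inequality shows that $\E Y^2\ge c/n$ for large $n$. Part \ref{P:tail} gives
$\E Y^4\le C/n^2$. By H\"older's inequality, for large $n$,
\[
\E d_{BL}(\mu_n,\gamma)\ge\E|Y|\ge\frac{(\E Y^2)^{3/2}}{(\E Y^4)^{1/2}}
\ge\frac{c}{\sqrt n}.
\]
\end{enumerate}

\end{document}
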